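\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amssymb,booktabs,stmaryrd}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\FF}[1]{\mathbf{F}_{#1}}
\newcommand{\bo}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Pre}{\operatorname{Pre}}

\title{Length Functions and Noetherian Topologies}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Noetherian spaces, well-quasi-orders, Zariski topology, fast-growing complexity}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Noetherian spaces prove that verification algorithms terminate, but for
datatypes such as words, trees and multisets they have not so far bounded the
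running time. We give such bounds for datatypes whose entries are complex
numbers. For words, trees and every other ordered datatype, the longest
controlled chain of Zariski-open sets has \emph{exactly} the length of the
longest controlled bad sequence over the same datatype with entries in $\N$.
This equality fails for multisets, where a geometric argument saves one ordinal
exponentiation over words. As a consequence, safety of polynomial programs is
$\FF{\omega^{\omega^\omega}}$-complete when they send numbers over a lossy
channel. It is $\FF{\omega^\omega}$-complete when they store numbers in a
multiset, or only send signals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper measures how long a Noetherian induction over a datatype can last.
We start with the same question for well-quasi-orders, where it is well
understood.

\subparagraph*{Length function theorems.}
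A sequence $x_0,x_1,\dots$ in a quasi-order is \emph{bad} if there are no $i<j$
with $x_i\le x_j$. In a \emph{well-quasi-order} (wqo) all bad sequences are
finite, which is why the backward algorithm for well-structured transition
systems terminates~\cite{ACJT,FS}. An algorithm cannot produce arbitrary bad
sequences, because the size of its data grows at a known rate. \emph{Length
function theorems} turn this rate into a bound on the length of the
sequence~\cite{FFSS,SS11,Sch14}. They have given the exact complexity of lossy
channel systems~\cite{CS,SS11} and of ordered and unordered data
nets~\cite{HSS,RV}, in terms of the fast-growing classes
$\FF{\beta}$~\cite{Sch16}.

\subparagraph*{Noetherian spaces.}
Goubault-Larrecq extended the backward algorithm to Noetherian spaces, those in
which increasing chains of open sets stabilise~\cite{GL07,GL10}. The main
example that is not a wqo is $\CC^m$ with its Zariski topology. It accounts for
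programs with polynomial assignments and disequality guards~\cite{MS}, and also
for networks of such programs that exchange signals over lossy
channels~\cite{GL10}. Lopez~\cite{Lopez} then gave a fixed point theorem that
produces Noetherian topologies on inductive datatypes in general.

The quantitative theory is far less developed. Chains in the single space
$\CC^m$ are known to have Ackermannian length~\cite{Moreno,NY,BDSW}. For
datatypes, Goubault-Larrecq and Laboureix~\cite{GLL} name the complexity of the
Noetherian algorithms as their eventual aim. As a first step they compute an
ordinal invariant, the \emph{stature}, of several constructions. Lopez observes
that his minimal bad sequence argument yields no ordinal bound. We know of no
length function theorem for words, trees or multisets over a Zariski space.

\subparagraph*{Numbers inside datatypes.}
The usual topologies on words and trees~\cite{GL13,Lopez} are built from product
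topologies, so their basic open sets constrain each letter separately. This is
too coarse as soon as a program reads numbers from its datatype.

\begin{example}
\label{ex:diagonal}
A program with a register $y$ receives a number $z$ from a lossy channel, and
fails if $z\ne y$. It can fail from $(y,w)$ exactly when the channel content $w$
has a letter other than $y$. On one-letter words, this set is the complement of
the diagonal of $\CC\times\CC$. It is not open in the product topology, since
any two non-empty Zariski-open subsets of $\CC$ intersect.
\end{example}

\subsection{Contributions of this paper}

We equip each datatype $\D$ with a Zariski topology, in which one polynomial may
relate any number of entries. This topology refines the usual ones, so our upper
bounds apply to them as well.

Our main result (\cref{thm:main}) concerns datatypes whose embeddings preserve a
linear order on the entries, such as any nesting of sums, products, words and
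trees. It states that $\D(\CC)$ and the quasi-order $\D(\N)$ have \emph{the same
length function}, for every control. Hence every upper or lower bound known for
counters holds for polynomial data, with no loss.

Multisets, or \emph{bags}, are not ordered, and the equality is false for them.
Ordering the elements of a bag of vectors of $\CC^k$ gives a bound at the
ordinal $\omega^{\omega^{\omega^k}}$. Our second result (\cref{thm:bags}) lowers
this to about $\omega^{\omega^{k+1}}$. In algebraic terms, the two theorems
quantify the Noetherianity of varieties up to increasing maps and up to
permutations, and they show that the two differ by one exponentiation.

We deduce the exact complexity of three kinds of polynomial programs
(\cref{thm:complexity} and \cref{tab:results}). The first kind is the model
of~\cite{GL10}.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Storage} & \textbf{Datatype} & \textbf{State reachability}\\
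\midrule
Lossy channels of signals & $Q\times\CC^m\times(\Sigma^*)^c$ & $\FF{\omega^\omega}$-complete\\
A bag of vectors & $Q\times\CC^m\times(\CC^k)^\circledast$ & $\FF{\omega^\omega}$-complete\\
A lossy channel of vectors & $Q\times\CC^m\times(\CC^k)^*$ & $\FF{\omega^{\omega^\omega}}$-complete\\
\bottomrule
\end{tabular}
\caption{The complexity of polynomial programs. All parameters are part of the input.}
\label{tab:results}
\end{table}

That these spaces are Noetherian is not new. It follows from the Gr\"obner
method of Cohen~\cite{Cohen}, Aschenbrenner and Hillar~\cite{AH}, and Hillar and
Sullivant~\cite{HS}, generalised in~\cite{SamS,GhL}. The upper bound in
\cref{thm:main} is that method with the degrees tracked, as Moreno
Soc\'ias~\cite{Moreno} did for a single polynomial ring. The lower bound uses the
distractions of monomials of Hartshorne~\cite{Har}. For bags we combine the
residuals of Schmitz and Schnoebelen~\cite{SS11} with the idea of turning
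finitely many coordinates into parameters, which comes from the work of Draisma
and of Draisma, Eggermont and Farooq~\cite{Dra,DEF}.

\subparagraph*{Outline.}
\Cref{sec:primer} fixes the vocabulary of controlled sequences.
\Cref{sec:ordered} defines datatypes and proves the main result.
\Cref{sec:bounds} derives explicit bounds for words and for bags.
\Cref{sec:programs} applies them to verification.

\section{A Quick Primer on Controlled Sequences}
\label{sec:primer}

A \emph{normed space} is a topological space $X$ with a basis in which every
basic open set $B$ is given with a norm $|B|\in\N$. A \emph{control function} is
a monotone map $g\colon\N\to\N$ such that $g(x)\ge x$.

\begin{definition}
A sequence $B_0,B_1,\dots$ of basic open sets is \emph{bad} if
$B_j\not\subseteq\bigcup_{i<j}B_i$ for every $j$. It is
\emph{$(g,n)$-controlled} if $|B_j|\le g^j(n)$ for every $j$. The \emph{length
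function} $L_X(g,n)$ is the supremum of the lengths of the $(g,n)$-controlled
bad sequences.
\end{definition}

A space is Noetherian exactly when it has no infinite bad sequence. We view a
quasi-order with a norm as a normed space, whose basic open sets are
${\uparrow}x=\{y: x\le y\}$, with norm $|x|$. This gives back the usual bad
sequences and length functions.

For an ordinal $\alpha<\varepsilon_0$, let $N\alpha$ be the largest coefficient
occurring at any depth in its Cantor normal form. We write $\oplus$ for the
natural sum of ordinals. The \emph{Cicho\'n functions} of a control function $h$
are defined by
\[
h_0(x)=0,\qquad h_{\alpha+1}(x)=1+h_\alpha(h(x)),\qquad
h_\lambda(x)=h_{\lambda(x)}(x),
\]
where $\lambda(x)$ is the standard fundamental sequence of the limit ordinal
$\lambda$. The \emph{Hardy function} $h^\alpha(x)$ is obtained by applying $h$
to $x$ a total of $h_\alpha(x)$ times. We need two known facts.

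\begin{proposition}[Schmitz~\cite{Sch14}]
\label{prop:ordinal}
Let $n\ge N\alpha$. A sequence $\alpha>\alpha_0>\alpha_1>\cdots$ with
$N\alpha_j\le h^j(n)$ has at most $h_\alpha(n)$ terms $\alpha_j$, and this bound
is attained.
\end{proposition}

In particular $h_{\alpha'}(n)\le h_\alpha(n)$ when $\alpha'\le\alpha$ and
$n\ge N\alpha,N\alpha'$.

\begin{proposition}[{Schmitz~\cite[Section 4]{Sch16}}]
\label{prop:classes}
Let $\beta\ge\omega$, let $h$ be an elementary control function, and let $e,e'$
be elementary. Every problem decidable in time $e(h^{\omega^\beta}(e'(n)))$
belongs to $\FF{\beta}$.
\end{proposition}

\section{Zariski Topologies over Datatypes}
\label{sec:ordered}

\subsection{Shapes and entries}

A value of a datatype consists of a shape and of one entry for each position of
that shape.

\begin{definition}
A \emph{datatype} $\D$ is a small category, whose objects are called
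\emph{shapes} and whose morphisms are called \emph{embeddings}. Each shape $s$
has a size $|s|\in\N$ and a finite set $[s]$ of \emph{positions}. Each embedding
$\pi\colon s\to t$ induces an injection $\pi\colon[s]\to[t]$, compatibly with
identities and composition. The datatype is \emph{ordered} if the sets $[s]$ are
linearly ordered and all these injections are increasing. For a set $A$, let
$\D(A)=\{(s,a): a\in A^{[s]}\}$.
\end{definition}

\begin{example}
A finite set is a datatype whose shapes have no positions. The \emph{scalar}
datatype has one shape, with one position. In both cases sizes are $0$ and the
only embeddings are identities. Sums and products are formed componentwise, and
sizes add in a product.

The shapes of $\D^*$ are lists of shapes of $\D$. The size of a list is its
length plus the sizes of its items, and its positions are those of the items,
concatenated. An embedding is an increasing map between indices, together with
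an embedding of each item into its image. Trees $\mathsf{T}(\D)$ are defined in
the same way: the items are listed in prefix order, and the maps between nodes
are the injections that preserve least common ancestors and the prefix order.
All these constructions preserve being ordered.

Bags $\D^\circledast$ are defined like $\D^*$, but with arbitrary injective maps
between indices. They are not ordered in general.
\end{example}

We quasi-order $\D(\N)$ by letting $(s,\alpha)\le(t,\beta)$ when some
$\pi\colon s\to t$ satisfies $\alpha(i)\le\beta(\pi(i))$ for all $i\in[s]$. The
norm of $(s,\alpha)$ is $|s|+\sum_i\alpha(i)$. For words and trees, these are
the orders of Higman and Kruskal.

Now let $\K$ be an infinite field, and let $\K[s]$ be the polynomial ring with
one variable $x_i$ for each $i\in[s]$. An embedding $\pi\colon s\to t$ induces
the renaming $\pi_*\colon\K[s]\to\K[t]$ given by $x_i\mapsto x_{\pi(i)}$.

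\begin{definition}
The \emph{Zariski topology} on $\D(\K)$ has the basic open sets
\[
\bo{s,f}=\{(t,b): (\pi_*f)(b)\ne0\text{ for some }\pi\colon s\to t\},
\]
for $s$ a shape and $0\neq f\in\K[s]$. The norm of $\bo{s,f}$ is $|s|+\deg f$.
\end{definition}

These sets do form a basis. If $(t,b)$ lies in $\bo{s,f}$ and $\bo{s',f'}$
through $\pi$ and $\pi'$, then $\bo{t,\pi_*f\cdot\pi'_*f'}$ contains $(t,b)$ and
is included in both. The subword and tree topologies over
$\K^k$~\cite{GL13,Lopez} are obtained by allowing only \emph{letterwise}
polynomials, that is, products of polynomials that each involve a single letter
or node. Inclusion between open sets can be tested on a single shape.

\begin{lemma}
\label{lem:inclusion}
We have $\bo{s,f}\subseteq\bigcup_i\bo{s_i,f_i}$ if and only if $f$ vanishes at
every common zero of the polynomials $\pi_*f_i$, where $i$ and
$\pi\colon s_i\to s$ vary.
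\end{lemma}
\begin{proof}
If $a$ is a common zero with $f(a)\ne0$, then $(s,a)$ refutes the inclusion.
Conversely, suppose that $(t,b)$ refutes it, and choose $\sigma\colon s\to t$
with $(\sigma_*f)(b)\neq0$. Let $a=b\circ\sigma$. Then $f(a)\ne0$, while
$(\pi_*f_i)(a)=((\sigma\pi)_*f_i)(b)=0$ for all $i$ and $\pi$.
\end{proof}

\subsection{An exact length function theorem}

\begin{theorem}[Main Result]
\label{thm:main}
Let $\D$ be an ordered datatype and $\K$ an infinite field. For every control
function $g$ and every $n$,
\[
L_{\D(\K)}(g,n)=L_{\D(\N)}(g,n).
\]
The same equality holds if only letterwise polynomials are allowed.
\end{theorem}

We translate bad sequences in both directions, without increasing any norm. The
first translation does not need an order.

\begin{lemma}
\label{lem:lower}
Let $\D$ be any datatype and $(s_j,\alpha_j)_j$ a bad sequence in $\D(\N)$.
There is a bad sequence $\bo{s_j,f_j}_j$ in $\D(\K)$ with the same norms, in
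which every $f_j$ is a product of univariate polynomials.
\end{lemma}
\begin{proof}
Fix distinct elements $c_0,c_1,\dots$ of $\K$. For $\alpha\in\N^{[s]}$, let
\[
f_\alpha=\prod_{i\in[s]}\ \prod_{l<\alpha(i)}(x_i-c_l)
\qquad\text{and}\qquad c_\alpha=(c_{\alpha(i)})_{i\in[s]}.
\]
Then $(\pi_*f_\alpha)(c_\beta)\ne0$ if and only if $\alpha(i)\le\beta(\pi(i))$
for all $i$. Thus $(t,c_\beta)\in\bo{s,f_\alpha}$ if and only if
$(s,\alpha)\le(t,\beta)$. Take $f_j=f_{\alpha_j}$. The point
$(s_j,c_{\alpha_j})$ belongs to the $j$th open set and to no earlier one.
\end{proof}

\begin{lemma}
\label{lem:upper}
Let $\D$ be ordered and $\bo{s_j,f_j}_j$ a bad sequence in $\D(\K)$. There is a
bad sequence $(s_j,\alpha_j)_j$ in $\D(\N)$ with $\sum_i\alpha_j(i)\le\deg f_j$.
Moreover, $\alpha_j$ depends only on the terms of index at most $j$.
\end{lemma}
\begin{proof}
Order the monomials of each ring $\K[s]$ first by total degree, and then
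lexicographically along $[s]$. Since embeddings are increasing, every $\pi_*$
preserves this order. Hence $\pi_*$ maps the leading monomial of a polynomial to
the leading monomial of its image.

Let $I_j\subseteq\K[s_j]$ be the ideal generated by the polynomials $\pi_*f_i$,
for $i<j$ and $\pi\colon s_i\to s_j$. By \cref{lem:inclusion}, $f_j\notin I_j$,
so the coset $f_j+I_j$ does not contain $0$. Choose $r_j$ in this coset with the
least possible leading monomial, and call that monomial $x^{\alpha_j}$. Since
the order is graded and $f_j$ is in the coset, $x^{\alpha_j}$ has degree at most
$\deg f_j$.

Suppose that $(s_i,\alpha_i)\le(s_j,\alpha_j)$ through $\pi$, for some $i<j$.
Embeddings compose, so $\pi_*I_i\subseteq I_j$. As $\pi_*f_i\in I_j$, we get
$\pi_*r_i\in I_j$. The leading monomial of $\pi_*r_i$ is $\pi_*x^{\alpha_i}$,
which divides $x^{\alpha_j}$. Subtracting a multiple of $\pi_*r_i$ from $r_j$
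therefore gives an element of $f_j+I_j$ with a smaller leading monomial. This
contradicts the choice of $r_j$.
\end{proof}

The two lemmas prove \cref{thm:main}. They also apply to infinite sequences, so
$\D(\K)$ is Noetherian exactly when $\D(\N)$ is a wqo.

\begin{remark}
\label{rem:ideals}
The proof of \cref{lem:upper} uses only that $f_j\notin I_j$. So
$L_{\D(\N)}(g,n)$ is also the exact bound for controlled chains of arbitrary
ideals stable under embeddings, whether or not they are radical.
\end{remark}

\subsection{An ill-behaved datatype}

The order cannot be dropped from \cref{thm:main}. Consider bags of scalars,
identify a shape with its number of items, and let $g$ be the identity and
$n=3$. There are seven multisets over $\N$ whose cardinality and sum add up to
at most $3$. Hence a controlled bad sequence in $\N^\circledast$ has at most
seven terms. The following controlled sequence in $\CC^\circledast$ has eight.
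Each open set is shown above a bag that belongs to it and to no earlier one.
\[
\begin{array}{cccccccc}
\bo{3,1}&\bo{2,x_1-x_2}&\bo{2,x_1}&\bo{2,1}&\bo{1,x_1^2-x_1}&\bo{1,x_1}&\bo{1,1}&\bo{0,1}\\[2pt]
\{0,0,0\}&\{0,1\}&\{1,1\}&\{0,0\}&\{2\}&\{1\}&\{0\}&\emptyset
\end{array}
\]
The second and third polynomials have the same leading monomial, so leading
monomials no longer record progress. Bags need a different argument.

\section{Explicit Bounds for Words and Bags}
\label{sec:bounds}

\subsection{Cells}

Along a bad sequence, the set of points not yet covered shrinks. We describe it
by finitely many simple pieces, each carrying an ordinal.

\begin{definition}
A \emph{cell system} for a normed space $X$ is a set of \emph{cells}. Each cell
$C$ has a subset $\sem{C}\subseteq X$, a \emph{rank} $\rho(C)<\varepsilon_0$ and
a \emph{size} that is at least $N\rho(C)$. The system has \emph{growth} $e$,
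where $e$ is a control function, if the following holds for all $s$. Whenever a
basic open set $B$ of norm at most $s$ meets $\sem{C}$ for a cell $C$ of size at
most $s$, the set $\sem{C}\setminus B$ is covered by at most $e(s)$ cells, each
of size at most $e(s)$ and of rank less than $\rho(C)$.
\end{definition}

\begin{lemma}
\label{lem:cells}
Suppose that $X$ has a cell system of growth $e$. Suppose also that $X$ is
covered by at most $n$ cells of size at most $n$ and rank less than $\beta$,
where $n\ge\max(1,N\beta)$. Then $L_X(g,n)\le h_{\omega^\beta}(n)$, where
$h=g+e$.
\end{lemma}
\begin{proof}
Let $(B_j)_j$ be a $(g,n)$-controlled bad sequence. We build lists
$\mathcal{L}_j$ of at most $h^j(n)$ cells, each of size at most $h^j(n)$, that
cover $X\setminus\bigcup_{i<j}B_i$. The list $\mathcal{L}_0$ is given. Since the
sequence is bad, $B_j$ meets some cell $C$ of $\mathcal{L}_j$, and
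$|B_j|\le h^j(n)$. We obtain $\mathcal{L}_{j+1}$ by replacing $C$ with cells of
lower rank that cover $\sem{C}\setminus B_j$.

The ordinals $\alpha_j=\bigoplus_{C\in\mathcal{L}_j}\omega^{\rho(C)}$ are less
than $\omega^\beta$, decrease strictly, and satisfy $N\alpha_j\le h^j(n)$. We
conclude by \cref{prop:ordinal}.
\end{proof}

Both of our cell systems use the following bookkeeping. A \emph{flat} of $\N^k$
is a subset defined by fixing the values of some coordinates. Its
\emph{dimension} is the number of the other coordinates, which we call free. The
\emph{weight} of a finite list $U$ of flats is
$w(U)=\bigoplus_{F\in U}\omega^{\dim F}$.

Let $a$ be a point of a flat $F$. Then $F\setminus{\uparrow}a$ is covered by the
flats obtained from $F$ by fixing one free coordinate $i$ to a value less than
$a_i$. There are at most $\sum_i a_i$ of them, and their dimension is
$\dim F-1$. If $a$ belongs to a flat of $U$, we write $U/a$ for the list in
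which one such flat has been replaced in this way. Then $U/a$ covers every point
of $U$ outside ${\uparrow}a$, and
\begin{equation}
\label{eq:weight}
w(U/a)<w(U).
\end{equation}
For a finite set $\Sigma$, a flat of $\Sigma\times\N^k$ also fixes the letter of
$\Sigma$, and the same notation applies.

\subsection{Finite words}

By \cref{thm:main}, words over $\K^k$ reduce to words over $\N^k$. Bounds for
the latter are known~\cite{SS11,HSS}. We include the short residual argument, in
order to have a statement that is uniform in all parameters.

\begin{theorem}
\label{thm:words}
There is an elementary function $e$ with the following property. Let
$X=Q\times\K^m\times((\Sigma\times\K^k)^*)^c$, where $Q$ and $\Sigma$ are finite
and non-empty, and let $\beta=\omega^{\omega^k\cdot|\Sigma|}\cdot c+m+1$. If
$n\ge e(|Q|+|\Sigma|+m+k+c)$, then $L_X(g,n)\le(g+e)_{\omega^\beta}(n)$.
\end{theorem}
\begin{proof}
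By \cref{thm:main} we may replace $\K$ with $\N$. A cell consists of an element
of $Q$, a flat of $\N^m$, and $c$ concatenations of factors. A factor is either
a flat of $\Sigma\times\N^k$, read as a set of one-letter words, or $U^*$ for a
list $U$ of such flats. We count the flat of $\N^m$ as a factor too. A flat
factor has its dimension as rank, and $U^*$ has rank $\omega^{w(U)}$. The rank
of the cell is the natural sum of the ranks of its factors. Its size is the
length of its description, where flats are written as tuples and numbers in
unary. The whole space is covered by $|Q|$ cells of rank
$\omega^{\omega^k\cdot|\Sigma|}\cdot c+m$.

Suppose that ${\uparrow}u$ meets $\sem{C}$. Embedding $u$ into a point of
$\sem{C}$ distributes its letters among the factors. Extend it to a point
$u'\ge u$ of $\sem{C}$ as follows. Replace each letter of $u$, and its vector in
$\N^m$, by the least point above it in a flat of its factor that contains its
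image. Then add the least point of every flat factor that received nothing. The
norm of $u'$ is polynomial in $|u|$ and the size of $C$, and it suffices to
cover $\sem{C}\setminus{\uparrow}u'$.

A point of this set fails to dominate $u'$ in one of the factors. If that factor
is a flat, we replace it by flats of lower dimension as above. Otherwise it is
some $U^*$, and the corresponding part of $u'$ is a non-empty word
$a_1\cdots a_l$. By greedy matching, every word of $U^*$ that does not dominate
$a_1\cdots a_l$ belongs to
\[
(U/a_1)^*\,F_1\,(U/a_2)^*\cdots F_{t-1}\,(U/a_t)^*
\]
for some $t\le l$ and some flats $F_1,\dots,F_{t-1}$ of $U$. This expression has
rank less than $\omega^{w(U)}$, by \eqref{eq:weight} and because $w(U)\ge1$. The
number and the sizes of the new cells are bounded by a fixed elementary
function. We conclude by \cref{lem:cells}.
\end{proof}

\subsection{Finite bags}

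We call the items of a bag \emph{tokens}. Distinct tokens may have equal values.
We write a basic open set of $Q\times\K^m\times(\K^k)^\circledast$ as
$\bo{q,r,f}$, where $f$ is a polynomial in $y\in\K^m$ and in $r$ blocks of
variables $x_1,\dots,x_r\in\K^k$. It contains the points with state $q$ at which
$f$ is non-zero for some choice of $r$ distinct tokens.

\begin{theorem}
\label{thm:bags}
There is an elementary function $e$ with the following property. Let
$X=Q\times\K^m\times(\K^k)^\circledast$, where $Q$ is finite, and let
$\beta=\omega^{k+1}+m+1$. If $n\ge|Q|+m+k+1$, then
$L_X(g,n)\le(g+e)_{\omega^\beta}(n)$.
\end{theorem}

A bad sequence remains bad over any extension of $\K$, with the same witnesses.
We therefore assume that $\K$ is algebraically closed. The idea is to single out
finitely many tokens, which may be related in an arbitrary way. Each remaining
token must then satisfy equations that do not involve the other remaining
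tokens.

We order the monomials in a block $x$ of $k$ variables by degree and then
lexicographically. For a non-zero polynomial $\gamma\in\K[z][x]$, we write
$\exp(\gamma)\in\N^k$ for its leading exponent in $x$, and
$\lc(\gamma)\in\K[z]$ for the corresponding coefficient.

\begin{definition}
A \emph{bag cell} $C=(q,p,V,G,U)$ consists of:
\begin{itemize}
\item a state $q\in Q$ and a number $p$ of \emph{named} tokens;
\item an irreducible closed subvariety $V$ of $\K^{m+kp}$, whose coordinates we
call $z$;
\item a finite set $G\subseteq\K[z][x]$ of non-zero polynomials;
\item a list $U$ of flats of $\N^k$ that covers the \emph{standard} exponents,
namely those that are not above $\exp(\gamma)$ for any $\gamma\in G$.
\end{itemize}
A pair $(z,b)$, where $b$ is a bag, \emph{fits} $C$ if $z\in V$ and if, for
every $\gamma\in G$, we have $\lc(\gamma)(z)\ne0$ and $\gamma(z,x)=0$ for all
tokens $x$ of $b$. Such a pair \emph{represents} the points of $X$ with state
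$q$ whose vector $y$ consists of the first $m$ coordinates of $z$, and whose
tokens are, in any order, the $p$ vectors in the rest of $z$ and the tokens of
$b$. The set $\sem{C}$ consists of the points represented by fitting pairs. The
rank of $C$ is
\[
\rho(C)=\omega\cdot w(U)+\dim V .
\]
Its size is the maximum of $m+kp$, $k+1$, the degree of $V$, the length of $U$
and the total degrees of the members of $G$.
\end{definition}

The size is at least $N\rho(C)$. The space $X$ is covered by the $|Q|$ cells
$(q,0,\K^m,\emptyset,(\N^k))$, which have rank $\omega^{k+1}+m$. So
\cref{thm:bags} follows from \cref{lem:cells} and the next lemma.

\begin{lemma}
Bag cells have elementary growth, with a bound independent of $Q$, $m$ and $k$.
\end{lemma}
\begin{proof}
Let $B=\bo{q,r,f}$ meet $\sem{C}$, where the norm of $B$ and the size of
$C=(q,p,V,G,U)$ are at most $s$. Choose a fitting pair $(z^\circ,b^\circ)$ that
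represents a point of $B$, and $r$ distinct tokens of that point at which $f$ is
non-zero. Some of them may be named. Substituting the corresponding variables of
$z$ in $f$ leaves a polynomial $P\in\K[z][x_1,\dots,x_t]$, with $t\le r$ and
$\deg P\le s$, such that:
\begin{enumerate}[(a)]
\item $P(z^\circ,\cdot)$ is non-zero at some $t$ distinct tokens of $b^\circ$;
\item if $(z,b)$ fits $C$ and represents a point outside $B$, then $P(z,\cdot)$
vanishes at every tuple of $t$ distinct tokens of $b$.
\end{enumerate}

\emph{Reducing $P$.} Order the monomials in $x_1,\dots,x_t$ by degree and then
lexicographically, so as to extend the order on each block. Call a monomial
standard if its exponent in every block is standard. Suppose that $P$ has a
non-standard monomial. Let $\mu$ be the largest one, with coefficient
$a\in\K[z]$, and let $x_i^{\exp(\gamma)}$ divide $\mu$, where $\gamma\in G$.
Replace $P$ with
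\[
\lc(\gamma)\,P-a\,\frac{\mu}{x_i^{\exp(\gamma)}}\,\gamma(z,x_i).
\]
At the tokens of a fitting pair, this multiplies the value of $P$ by a non-zero
scalar, so (a) and (b) are preserved. The operation removes $\mu$ and introduces
only smaller monomials. Hence it is performed at most $(s+1)^{s^2}$ times, and
each time it raises the degree in $z$ by at most $s$.

When only standard monomials remain, delete the terms whose coefficient vanishes
identically on $V$. This again preserves (a) and (b). Call the result $P_t$. Its
degree is elementary in $s$, and it is non-zero by (a).

For $i=t,\dots,1$, let $\beta_i$ be the leading exponent of $P_i$ in the block
$x_i$, and let $P_{i-1}\in\K[z][x_1,\dots,x_{i-1}]$ be the corresponding
coefficient. Every $\beta_i$ is standard, so it belongs to a flat of $U$. The
polynomial $P_0\in\K[z]$ is the coefficient of a term of $P_t$, so it does not
vanish identically on $V$.

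\emph{Covering $\sem{C}\setminus B$.} Let $(z,b)$ fit $C$ and represent a point
outside $B$. Let $i$ be least such that $P_i(z,\cdot)$ vanishes at every tuple
of $i$ distinct tokens of $b$. This condition is vacuous if $b$ has fewer than
$i$ tokens. By (b), such an $i\le t$ exists.
\begin{itemize}
\item If $i=0$, then $z$ lies in an irreducible component $V'$ of
$V\cap\{P_0=0\}$, and $(z,b)$ fits $(q,p,V',G,U)$. Since $V$ is irreducible,
$\dim V'<\dim V$, so this cell has lower rank. By B\'ezout's
inequality~\cite{Heintz}, the degrees of these components sum to at most
$\deg V\cdot\deg P_0$. This also bounds their number.
\item If $i\ge1$, then $b$ has distinct tokens $b_1,\dots,b_{i-1}$ with
$P_{i-1}(z,b_1,\dots,b_{i-1})\ne0$. Every other token $x$ of $b$ satisfies
$P_i(z,b_1,\dots,b_{i-1},x)=0$. Name these $i-1$ tokens, by moving them from $b$
to $z$. The new pair represents the same point. It fits
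\[
C_i=\bigl(q,\ p+i-1,\ V\times\K^{k(i-1)},\ G\cup\{P_i\},\ U/\beta_i\bigr),
\]
where $x_1,\dots,x_{i-1}$ are now coordinates of $z$ and $x_i$ is renamed $x$,
so that $\lc(P_i)=P_{i-1}$ and $\exp(P_i)=\beta_i$. The list $U/\beta_i$ covers
the exponents that are still standard, so $C_i$ is a cell. Its variety has the
same degree as $V$. Its rank is less than $\omega\cdot w(U)$ by
\eqref{eq:weight}, whatever the dimension of that variety.
\end{itemize}
None of these cells depends on $(z,b)$. There are at most
$\deg V\cdot\deg P_0+t$ of them, and their sizes are elementary in $s$.
\end{proof}

The bound extends to the powerset, the construction that first motivated the
move from wqos to Noetherian spaces. A basic open set of the lower Vietoris
topology on $\mathsf{P}(\K^k)$ is given by polynomials $f_1,\dots,f_r$. It
consists of the subsets of $\K^k$ on which no $f_i$ vanishes identically, and we
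give it the norm $r+\sum_i\deg f_i$.

\begin{corollary}
The length function of $\mathsf{P}(\K^k)$ is at most that of
$(\K^k)^\circledast$.
\end{corollary}
\begin{proof}
Translate the open set above into $\bo{r,\prod_i f_i(x_i)}$. Suppose that a set
$S$ belongs to one term of a sequence and to no earlier term. For each
polynomial $f_i$ of this term, pick $b_i\in S$ with $f_i(b_i)\neq0$. The bag of
the $b_i$ belongs to the translated term. It belongs to no earlier translated
term, because all its values lie in $S$.
\end{proof}

\section{Consequences on Polynomial Programs}
\label{sec:programs}

\subsection{Three kinds of storage}

A \emph{polynomial program} has a finite set $Q$ of states, registers
$y=(y_1,\dots,y_m)$ ranging over $\CC$, and transitions labelled by
instructions. All polynomials have rational coefficients. The instructions on
registers are guards $\mathtt{assume}\ p(y)\ne0$, simultaneous polynomial
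assignments $y:=p(y)$, and nondeterministic assignments $y_i:={?}$. The program
also has one of the following kinds of storage.

\begin{description}
\item[Signals.] There are finitely many FIFO channels over a finite alphabet
$\Sigma$, with instructions that send or receive a given letter. After taking
the product of the processes, these are the lossy concurrent polynomial programs
of~\cite{GL10}.
\item[A channel of vectors.] There is one FIFO channel of tokens in $\CC^k$,
where $k\le m$. Write $\bar y=(y_1,\dots,y_k)$. The instruction $\mathtt{put}$
appends a copy of $\bar y$. The instruction $\mathtt{get}$ removes the first
token and stores it in $\bar y$. The instruction $\mathtt{map}\ p$ replaces
every token $x$ with $p(y,x)$.
\item[A bag of vectors.] The instructions are the same, except that
$\mathtt{get}$ may remove any token.
\end{description}
Stored items may be lost before any step. The \emph{state reachability problem}
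asks whether a given state can be reached from the initial state, starting with
zero registers and empty storage. By adding one guard, it expresses the
violation of any polynomial equation between the registers.

\begin{theorem}
\label{thm:complexity}
State reachability is $\FF{\omega^\omega}$-complete for polynomial programs with
signals, and for those with a bag of vectors. It is
$\FF{\omega^{\omega^\omega}}$-complete for those with a channel of vectors, even
without $\mathtt{map}$.
\end{theorem}

\subsection{Upper bounds}

Configurations form the spaces of \cref{tab:results}. Let $\Pre(B)$ be the set
of configurations that can enter $B$ by some losses followed by one transition.

\begin{lemma}
\label{lem:pre}
If $B$ is a basic open set with rational coefficients, then $\Pre(B)$ is a
finite union of such sets, computable in elementary time from $B$ and the
program.
\end{lemma}
\begin{proof}
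Let $B=\bo{q',r,f}$ and consider a transition from $q$ to $q'$. For a channel of
vectors, it contributes the following sets, where those with a zero polynomial
are omitted.
\begin{center}
\begin{tabular}{ll}
\toprule
$\mathtt{assume}\ p\ne0$ & $\bo{q,r,pf}$\\
$y:=p(y)$ & $\bo{q,r,f[y:=p(y)]}$\\
$y_i:={?}$ & $\bo{q,r,a}$ for each coefficient $a$ of $f$ as a polynomial in $y_i$\\
$\mathtt{map}\ p$ & $\bo{q,r,f(y,p(y,x_1),\dots,p(y,x_r))}$\\
$\mathtt{put}$ & $\bo{q,r,f}$ and, if $r\ge1$, $\bo{q,r-1,f[x_r:=\bar y]}$\\
$\mathtt{get}$ & $\bo{q,r+1,f[\bar y:=x_0]}$, where $x_0$ is a new first token\\
\bottomrule
\end{tabular}
\end{center}
The third line holds because a non-zero polynomial over an infinite field takes
a non-zero value. The line for $\mathtt{put}$ distinguishes whether the appended
token is an argument of $f$. In the line for $\mathtt{get}$, the tokens before
$x_0$ are lost. The other lines are substitutions or products.

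For a bag, the only change is that $\mathtt{put}$ may supply any of the
arguments $x_1,\dots,x_r$. For signals, a shape specifies a word $u$ for each
channel. Receiving $a$ replaces $u$ with $au$. Sending $a$ removes the last
letter of $u$ if this letter is $a$, and otherwise leaves $u$ unchanged.
\end{proof}

\begin{proof}[Proof of the upper bounds in \cref{thm:complexity}]
We run the backward algorithm. Let $B_0$ be the basic open set of all
configurations in the target state. As long as \cref{lem:pre}, applied to some
$B_i$, produces a set that is not contained in the union of the current list, we
append that set to the list. When this stops, the union is the set of
configurations from which the target is reachable. We then test whether it
contains the initial configuration.

The list $B_0,\dots,B_{\ell-1}$ is a bad sequence, and $B_j$ is obtained from
$B_0$ by at most $j$ applications of \cref{lem:pre}. Hence there is an
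elementary control function $g$, independent of the program, such that both the
norm and the bit size of $B_j$ are at most $g^j(n)$. Here $n$ is elementary in
the size of the program, and we take it large enough for
\cref{thm:words,thm:bags}. Those theorems give $\ell\le h_{\omega^\beta}(n)$ for
a fixed elementary $h\ge g$, where
\[
\beta=\begin{cases}
\omega^{|\Sigma|}\cdot c+m+1&\text{for signals,}\\
\omega^{k+1}+m+1&\text{for a bag of vectors,}\\
\omega^{\omega^k}+m+1&\text{for a channel of vectors.}
\end{cases}
\]
By the remark following \cref{prop:ordinal}, we may replace $\beta$ with
$\omega^\omega$ in the first two cases, and with $\omega^{\omega^\omega}$ in the
third. Then $\ell$ and the sizes of all the sets we handle are at most
$h^{\omega^\beta}(n)$.

By \cref{lem:inclusion}, each inclusion test is a first-order sentence over
$\CC$ of elementary size, which can be decided in elementary
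time~\cite{Heintz}. The total time is thus elementary in $h^{\omega^\beta}(n)$,
and \cref{prop:classes} applies.
\end{proof}

\begin{remark}
The formulas of \cref{lem:pre} are valid over every field of characteristic
zero. The target is reachable exactly when one of the polynomials obtained by
iterating them is non-zero at the initial configuration. The answer is therefore
the same if the data range over $\mathbb{Q}$ or $\mathbb{R}$.
\end{remark}

\subsection{Lower bounds}

Programs with signals include ordinary lossy channel systems, for which state
reachability is $\FF{\omega^\omega}$-hard~\cite{CS}. For the other two models we
reduce from coverability in data nets~\cite{LNORW}. This problem asks whether a
net can reach a marking that dominates a given one.

A register can hold a natural number. It is decremented by
$\mathtt{assume}\ y_i\ne0$ followed by $y_i:=y_i-1$, and affine assignments with
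coefficients in $\N$ keep it in $\N$. Data nets are monotone, so allowing them to
lose data before or after a transition does not change coverability. In both
reductions, the program first writes the initial marking and then simulates
transitions. It enters its target state after one last simulated transition,
which subtracts the marking to be covered. We give each token two extra
coordinates $(u,v)\in\{0,1\}^2$, which the guards $u\ne0$ and $v\ne0$ can test.

\subparagraph*{A channel of vectors.}
A marking of a \emph{Petri data net} is a word over $\N^d$, up to insertion and
deletion of zero vectors. A transition selects a fixed number of letters from
left to right. From each it subtracts a prescribed vector, staying within
$\N^d$, and to each it adds another. Coverability for these nets is
$\FF{\omega^{\omega^\omega}}$-hard~\cite{HSS}.

Store the marking in the channel with $(u,v)=(1,0)$, followed by an end marker
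with $(u,v)=(0,1)$. To simulate a transition, get the tokens and put them back
one at a time, until the marker has been read and put back. Along the way,
insert zero vectors nondeterministically, and guess and update the selected
letters, counting them in the control state. Every transition of the net can be
simulated by such a round. Conversely, a completed round performs the
transition, preceded by the loss of tokens not yet read and followed by the loss
of tokens already written. If the marker is lost, no further round is completed.

\subparagraph*{A bag of vectors.}
A marking of an \emph{unordered data net} is a bag of vectors of $\N^d$. A
transition selects a fixed number of vectors, possibly fresh zero ones, and
subtracts prescribed vectors from them. It then updates all vectors by affine
maps with coefficients in $\N$. The new value of a selected vector depends on
the selected vectors and on the sum of the unselected ones. The new value of an
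unselected vector $x$ is $A(y,x)$, where $y$ lists the selected vectors.
Coverability for these nets is $\FF{\omega^\omega}$-hard~\cite{RV}.

Store the marking with $(u,v)=(1,0)$, and let every $\mathtt{get}$ be followed
by the guard $u\ne0$. A transition is simulated in four phases.
\begin{enumerate}
\item Load the selected vectors into registers and perform the subtractions.
\item Repeat the following any number of times: get a token, add its vector to
an accumulator that starts at zero, and put it back with $(u,v)=(0,1)$.
\item Apply $\mathtt{map}$ with $(x,u,v)\mapsto(A(y,x),v,0)$.
\item Put the updated selected vectors in the bag, with $(u,v)=(1,0)$.
\end{enumerate}
Zero vectors are handled as the net prescribes: they can be created with
$\mathtt{put}$, and filtered out in the second phase by a guard on the sum of
their coordinates. If the second phase visits every unselected vector, the
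simulation is exact. A token that it misses receives $(u,v)=(0,0)$ and never
passes the guard again. This amounts to losing it before the transition. A token
lost after its visit is lost after the transition.

Both reductions are elementary, which completes the proof of
\cref{thm:complexity}.

\section{Concluding Remarks}
\label{sec:conclusion}

In an ordered datatype, complex entries give exactly the same length function as
counters. The wqo toolbox of length function theorems therefore applies
unchanged to these Noetherian spaces. For bags the length functions differ, but
polynomial programs still have the complexity of unordered data nets. We end
with what remains open.

\subparagraph*{Bags in fixed dimension.}
By \cref{lem:lower}, the length function of $(\K^k)^\circledast$ is at least
that of $(\N^k)^\circledast$, whose maximal order type is
$\omega^{\omega^k}$~\cite{AP}. The bound of \cref{thm:bags} has $k+1$ in place
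of $k$. This makes no difference to \cref{thm:complexity}, where $k$ is part of
the input, but we have not closed the gap for fixed $k$. The extra factor
$\omega$ in the rank pays for naming tokens when only a flat of dimension zero
is removed.

\subparagraph*{Ideals that are not radical.}
For ordered datatypes, chains of ideals are no longer than chains of open sets
(\cref{rem:ideals}). The proof of \cref{thm:bags} argues about points, and so
concerns only radical ideals. We do not know whether its bound holds for all
ideals stable under permutations.

\subparagraph*{Arbitrary fixed points.}
We do not obtain a bound for every least fixed point covered by the theorem
of~\cite{Lopez}. A topology expander carries no norm, and our proofs use the
shapes of a datatype in an essential way. It would be interesting to find a
condition on an expander alone that bounds the length function of its least
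fixed point.

\end{document}
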